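\documentclass{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\DeclareMathOperator{\ISP}{\mathsf{ISP}}
\newcommand{\N}{\mathbb N}
\newcommand{\GL}{\mathcal L}
\newcommand{\GR}{\mathcal R}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The dualisable finite semigroups]{Homomorphic sums: the finite semigroups that admit a natural duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite algebra is dualisable if the members of the quasivariety it generates can be represented, in the manner of Stone and Priestley, as algebras of continuous structure-preserving maps. The dualisable finite groups and bands are known. For semigroups in general, and even for Clifford semigroups, there have been only partial results.

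We determine all dualisable finite semigroups. Up to left--right symmetry, they are characterised by two identities, one quasi-identity and three conditions involving subgroups. These conditions can be checked effectively, so dualisability is decidable for finite semigroups. Moreover, every dualisable finite semigroup is dualised by finitely many relations. We also exhibit a four-element dualisable semigroup that generates a residually large variety, and a seven-element non-dualisable inverse monoid that generates a residually small variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We characterise the finite semigroups $M$ for which the quasivariety $\ISP(M)$ admits a natural duality (Theorem~\ref{thm:main}). The characterisation is effective, and it shows that whenever there is a duality, there is one of finite type.

The theory of natural dualities was founded by Davey and Werner~\cite{DW}. Its central problem is to say which finite algebras are dualisable; see the survey by Haviar~\cite{Hav}. Two classes of semigroups are well understood. Quackenbush and Szab\'o~\cite{QS1,QS2} proved that a dualisable group has abelian Sylow subgroups and that groups with cyclic Sylow subgroups are dualisable. By the work of Nickodemus~\cite{Nic} and of Kearnes and Szendrei~\cite{KS}, abelian Sylow subgroups suffice. Jackson~\cite{J03} and Al Dhamri~\cite{AlD} showed that a finite band is dualisable if and only if it is normal.

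Outside these classes most results have been negative~\cite{Hob,J03,J15}. Jackson proved that a dualisable monoid or inverse semigroup must be a Clifford semigroup~\cite{J03}, and later obtained the general obstructions recalled in Theorem~\ref{thm:known} below. On the positive side, a theorem of Davey and Knox~\cite{DK} covers dualisable groups with a zero adjoined. Which Clifford semigroups are dualisable is posed as a problem in~\cite{J15}. Corollary~\ref{cor:regular} answers it.

These results might suggest that a finite semigroup is dualisable exactly when it generates a residually small variety. (For such varieties, see Golubov and Sapir~\cite{GS} and McKenzie~\cite{McK}.) We shall see that both implications fail.

Our method has a parallel in the work of Craig, Davey and Haviar on default bilattices~\cite[Sections 7 and 8]{CDH}. They write a compatible relation as a relational product of simpler ones and then distinguish two cases. If the quantified middle element can be chosen by a homomorphism, then the product is entailed by its factors (cf.~\cite{DHP}). Otherwise the relation, regarded as an algebra, has so few homomorphisms that a tuple lying just outside it defines a map on its dual preserving all the remaining structure.

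A similar alternative arises here for relations of unbounded arity, namely long equations $z_1\cdots z_n=1$ in abelian sections of subgroups. The quantified elements are the partial sums, and they lie in an explicit finite semigroup~$\Delta$. If $\Delta\in\ISP(M)$, then long equations are entailed by short ones. If not, then the semigroup defined by an infinitely long equation has too few homomorphisms into $M$, and no duality exists.

Some ideas are borrowed. Reducing entailment to linear algebra in abelian sections is the strategy of Kearnes and Szendrei~\cite{KS}, although their theorem needs a parallelogram term and so does not apply once $M$ has two idempotents. Our non-dualisability proofs use ghost elements~\cite{CD98,DILM}. The pigeonhole arguments of Section~\ref{sec:laws} adapt one given for Lyndon's algebra by Bentz, Davey, Pitkethly and Willard~\cite{BDPW}, and the grid in Section~\ref{sec:groupnec} is a form of Tseitin's parity construction~\cite{Tse}.

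Section~\ref{sec:sgp} introduces the semigroups we work with, including $\Delta$, and Section~\ref{sec:nd} gives the background on natural dualities. The main theorem is stated in Section~\ref{sec:main}, together with corollaries and examples. After some group theory in Section~\ref{sec:groups}, we prove that our conditions yield a duality in Sections~\ref{sec:orbit} and~\ref{sec:duality}, and that they are necessary in Sections~\ref{sec:laws} and~\ref{sec:groupnec}.

\section{Semigroups with movable idempotents}\label{sec:sgp}

Throughout, $M$ is a finite semigroup and $\omega=|M|!$. In every semigroup that we consider, $x^\omega$ is idempotent, and we write $r(x)=x^{\omega+1}$. We refer to Howie~\cite{How} for Green's relations and completely simple semigroups. For an idempotent $f$, we denote by $H_f$ the maximal subgroup at $f$, and by $L_f$ the set of idempotents $\GL$-related to~$f$. The set of products in a semigroup $A$ is $AA$, and the derived subgroup of a group $G$ is~$G'$.

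In this section, all semigroups are finite and satisfy
\begin{gather}
xy\approx x^{\omega+1}y,\tag{D1}\\
wxy^\omega z\approx wy^\omega xz.\tag{D2}
\end{gather}
Thus idempotents may be moved freely in the interior of a product.

\begin{df}
Write $c\preceq d$ if $c^\omega d^\omega c^\omega=c^\omega$. We say that $c$ and $d$ have the same \emph{level} if $c\preceq d\preceq c$. A \emph{support} of $a\in A$ is an idempotent $f$ such that $fa=a$, and $f\preceq u$ whenever $a\in uA$.
\end{df}

The following facts will usually be used without comment.

\begin{lem}\label{lem:basic}
Let $A$ satisfy \textup{(D1)} and \textup{(D2)}.
\begin{enumerate}[\normalfont(1)]
\item We have $r(xy)=x\,r(y)=r(x)r(y)$ and $(xy)^\omega=x^\omega y^\omega$. Left multiplication by an idempotent is an endomorphism.
\item An element $c$ is regular if and only if $c=r(c)$. The regular elements form a left ideal.
\item The relation $\preceq$ is a quasi-order, and $c\preceq de$ if and only if $c\preceq d$ and $c\preceq e$. Every subsemigroup contains an idempotent of least level.
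\item If $v$ is idempotent and $c\preceq v$, then $cvz=cz$ for all~$z$. If $c\preceq d$, then $cd=c\,r(d)$. If $f$ is idempotent and $f\preceq c$, then $fcf\in H_f$.
\item Every $a\in AA$ has a support $f$. This is a support of each element of $H_fa$, and $a\in Ac$ if and only if $fc\in H_fa$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For idempotents $u$ and $v$, (D2) gives $ucud=ucd$ and $uvuv=uv$. Put $e=x^\omega y^\omega$ and $c=x\,r(y)=r(x)r(y)$. By (D2) we have $ec=ce=c$ and $c\,y^{2\omega-1}x^{2\omega-1}y^\omega=e$, so $c\in H_e$. In the word $(xy)^{\omega+1}$, (D1) lets us attach $y^\omega$ to every $y$ except the last, and (D2) then lets us attach it to the last. Hence $r(xy)=r(c)=c$ and $(xy)^\omega=e$.

(2) If $c=cdc$, then $c=c^{\omega+1}dc=r(c)$. The second claim follows from (1).

(3) This is standard for bands, and $c\mapsto c^\omega$ is a homomorphism onto a band.

(4) We have $cvz=cc^\omega vz=cc^\omega vc^\omega z=cz$. Taking $v=d^\omega$ gives the second claim. Finally, $fcf$ is regular and $(fcf)^\omega=f$.

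(5) If $a\in uA$, then $u^\omega a=a$. So the idempotents that fix $a$ form a subsemigroup, and one of least level is a support. If $ga\in uA$ with $g\in H_f$, then $a\in g^{-1}uA$, whence $f\preceq u$. If $a=uc$, then $a=(fuf)fc$ with $fuf\in H_f$. The converse is clear.
\end{proof}

Our main source of new homomorphisms is the following construction.

\begin{lem}\label{lem:cut}
Let $h\colon A\to N$ be a homomorphism, and let $f\in A$ and $e\in N$ be idempotents with $h(f)e=e$. Let $\Theta$ be a union of $H_f$-orbits of non-regular elements with support $f$, and assume that every element of $h(\Theta)$ has the same level as~$e$. Call $c\in A$ \emph{kept} if $f\preceq c$ or $fc\in\Theta$. Then the following map is a homomorphism:
\[
h'(c)=\begin{cases}h(fc)&\text{if $c$ is kept},\\ e\,r(h(c))&\text{otherwise}.\end{cases}
\]
\end{lem}

\begin{proof}
Since $h'(c)=h'(fc)$, we may assume that $f$ is a left identity of~$A$. Then $h(c)ez=eh(c)z$ for all $c$ and $z$. If $f\preceq c$, then $cd=(cf)d$ is kept exactly when $d$ is kept, and in both cases $h'(cd)=h(c)h'(d)$.

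Assume that $f\not\preceq c$. Then $cd$ is not kept, by the definition of a support. We have $h'(c)z=eh(c)z$ for all $z$; when $c\in\Theta$ this uses $h(c)\preceq e$. Moreover, $eh(c)h'(d)=eh(c)r(h(d))$, since $e\preceq h(d)$ if $d$ is kept, and the second $e$ may be deleted otherwise. Hence $h'(c)h'(d)=e\,r(h(cd))$.
\end{proof}

\begin{df}
A \emph{tower} $(T,f)$ is a semigroup $T$ with a left identity $f$ such that $cd$ is regular whenever $f\not\preceq c$. Let $Z$ be a normal subgroup of~$H_f$. For $c\in T$, put $v(c)=c^\omega f$ if $c$ is regular and $v(c)=f$ otherwise, and define
\[
Z_c=\begin{cases}Z&\text{if }v(c)=f,\\ H_{v(c)}&\text{otherwise}.\end{cases}
\]
\end{df}

Every finite Clifford monoid is a tower. In any tower, $Tf$ is a Clifford monoid, $v(c)c=c$, and $Z_{zc}=Z_c$ for all $z\in Z_c$.

\begin{lem}\label{lem:formula}
For all $c,d\in T$, there are group homomorphisms $\lambda\colon Z_c\to Z_{cd}$ and $\mu\colon Z_d\to Z_{cd}$ such that $(zc)(wd)=\lambda(z)\mu(w)\,cd$, for all $z\in Z_c$ and $w\in Z_d$.
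\end{lem}

\begin{proof}
The product $cd$ is non-regular exactly when $f\preceq c$ and $d$ is non-regular. It follows that $v=v(cd)$ satisfies $v\preceq c$, $v\preceq v(c)$ and $v\preceq v(d)$, and that $v(cwd)=v$. Put $\gamma=vcf\in H_v$, and define $\lambda(z)=vz$ and $\mu(w)=\gamma w\gamma^{-1}$. These are homomorphisms into $H_v$, as $v$ is central in~$Tf$. If $v=f$, then they map $Z$ into~$Z$. Finally, $\mu(w)cd=\gamma wvd=vcwd=cwd$.
\end{proof}

It follows that the orbits $Z_cc$ are the blocks of a congruence $\zeta$ on $T$, and that the orbits $Z_c'c$ are the blocks of a congruence~$\zeta'$.

\begin{df}
The \emph{sum semigroup} of $(T,f)$ and $Z$ is the subsemigroup
\[
\Delta(T,Z)=\{\,(c,Z_c'zc)\mid c\in T,\ z\in Z_c\,\}\quad\text{of}\quad T\times T/\zeta'.
\]
\end{df}

\begin{lem}\label{lem:sum}
Let $h_0,\dots,h_n\colon A\to T$ be homomorphisms that agree modulo~$\zeta$. For $a\in A$, write $h_0(a)=c$ and $h_i(a)=z_ic$ with $z_i\in Z_c$. Then
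\[
\sigma(a)=(c,\,Z_c'z_1\cdots z_nc)
\]
defines a homomorphism $\sigma\colon A\to\Delta(T,Z)$.
\end{lem}

\begin{proof}
Each $z_i$ is determined up to the stabiliser of $c$ in $Z_c$, and $Z_c/Z_c'$ is abelian. So $\sigma$ is well defined. It is a homomorphism by Lemma~\ref{lem:formula}.
\end{proof}

\section{Natural dualities}\label{sec:nd}

We follow Clark and Davey~\cite{CD98}. The \emph{dual} of $A\in\ISP(M)$ is the set $\mathrm D(A)$ of homomorphisms from $A$ to $M$, with the topology inherited from~$M^A$. An \emph{evaluation} is a map $\mathrm D(A)\to M$ of the form $h\mapsto h(a)$, for some $a\in A$. A \emph{compatible relation} is a subsemigroup of a finite power of $M$, and is interpreted pointwise on~$\mathrm D(A)$. A set $\mathcal S$ of compatible relations \emph{yields a duality} if, for all $A\in\ISP(M)$, every continuous map $\mathrm D(A)\to M$ that preserves $\mathcal S$ is an evaluation. If there is such a set, then $M$ is \emph{dualisable}.

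A map $\alpha\colon\mathrm D(A)\to M$ preserves all $k$-ary compatible relations if and only if it is \emph{$k$-locally an evaluation}, that is, it agrees with an evaluation on every set of at most $k$ homomorphisms~\cite[10.5.1]{CD98}. We need one case of the Duality Compactness Theorem of Willard and Z\'adori.

\begin{thm}[{\cite[2.2.11]{CD98}}]\label{thm:compact}
Assume that, for every finite $A\in\ISP(M)$, every map $\mathrm D(A)\to M$ that is $k$-locally an evaluation is an evaluation. Then the $k$-ary compatible relations yield a duality on $\ISP(M)$.
\end{thm}

We use the ghost element method in the following form.

\begin{lem}\label{lem:ghost}
Assume that $M$ is dualisable. Let $A$ be a subsemigroup of a power of $M$, let $(a_i)$ be a sequence in $A$, and let $n\in\N$. If every homomorphism $A\to M$ is constant on all but at most $n$ terms of the sequence, then the coordinatewise limit of $(a_i)$ belongs to~$A$.
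\end{lem}

\begin{proof}
Let $\alpha(h)$ be the eventual value of $h(a_i)$. This is the majority value on the first $2n+1$ terms, so $\alpha$ is continuous. It is $k$-locally an evaluation for every $k$, and hence is evaluation at some $a\in A$. Applying $\alpha$ to the projections shows that $a$ is the limit.
\end{proof}

We shall also use the known obstructions to dualisability. Part (1) below is due to Quackenbush and Szab\'o~\cite{QS1}, and parts (2) and (3) to Jackson~\cite{J15}, who also reproves (1). They are stated there as results on inherent non-dualisability.

\begin{thm}\label{thm:known}
Assume that $M$ is dualisable.
\begin{enumerate}[\normalfont(1)]
\item Every subgroup of $M$ has abelian Sylow subgroups.
\item Every completely simple subsemigroup of $M$ is the direct product of a group and a rectangular band.
\item Every $3$-nilpotent semigroup in the variety generated by $M$ is null.
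\end{enumerate}
\end{thm}

Applied to a Rees quotient of the relatively free semigroup on $\{x,y\}$, part (3) gives an identity $xy\approx w$ with $w$ of length at least three. By a lemma of Golubov and Sapir~\cite{GS} (see also~\cite[Proposition 1]{Kub}), such an identity implies one of
\[
xy\approx x^{n+1}y,\qquad xy\approx xy^{n+1},\qquad xy\approx(xy)^{n+1},\tag{$*$}
\]
for some $n\ge1$. After iterating, we may take $n=\omega$.

\section{The dualisable finite semigroups}\label{sec:main}

\begin{df}
In addition to (D1) and (D2), we consider the following conditions on~$M$. The last of them presupposes (D1) and (D2).
\begin{enumerate}
\item[(D3)] If $u$ and $v$ are idempotents with $uz=z=vz$, then $uwz=vwz$ for all~$w$.
\item[(D4)] Every subgroup of $M$ has abelian Sylow subgroups.
\item[(D5)] For all $n$, if $H$ is a subgroup of $M^n$ whose identity fixes $x\in M^n$ under left multiplication, and $Z_1,\dots,Z_m$ are normal subgroups of $H$, then
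\[
Z_1'x\cap\dots\cap Z_m'x=(Z_1'\cap\dots\cap Z_m')x.
\]
\item[(D6)] For all $n$, if $(T,f)$ is a tower contained in $M^n$ and $Z$ is a normal subgroup of the group $H_f$ of $T$, then $\Delta(T,Z)\in\ISP(M)$.
\end{enumerate}
\end{df}

Conditions (D1)--(D4) pass to the finite members of $\ISP(M)$. A regular semigroup satisfying (D1) and (D2) also satisfies (D3), since $uz=z$ gives $uwz=uz^\omega wz=z^\omega wz$. Of course, $M$ is dualisable if and only if its opposite semigroup is.

\begin{thm}\label{thm:main}
Let $M$ be a finite semigroup.
\begin{enumerate}[\normalfont(1)]
\item If $M$ is dualisable, then $M$ or its opposite satisfies \textup{(D1)}.
\item There is a number $\kappa$, computable from $|M|$, such that the following are equivalent whenever $M$ satisfies \textup{(D1)}:
\begin{enumerate}[\normalfont(i)]
\item $M$ is dualisable;
\item $M$ satisfies \textup{(D2)--(D6)};
\item $M$ satisfies \textup{(D2)--(D4)}, and satisfies \textup{(D5)} and \textup{(D6)} for $n\le\kappa$;
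\item the compatible relations of arity $\kappa+6$ yield a duality on $\ISP(M)$.
\end{enumerate}
\item It is decidable whether a finite semigroup is dualisable.
\end{enumerate}
\end{thm}

Part (3) follows from (1) and (2), as (iii) is a finite check. The implications (ii)~$\Rightarrow$~(iii) and (iv)~$\Rightarrow$~(i) are trivial. We prove (iii)~$\Rightarrow$~(iv) in Section~\ref{sec:duality}. Part (1) and (i)~$\Rightarrow$~(ii) are proved in the last two sections. We make no attempt to keep $\kappa$ small.

\begin{cor}\label{cor:abelian}
A finite semigroup whose subgroups are abelian is dualisable if and only if it or its opposite satisfies \textup{(D1)--(D3)}. A finite commutative semigroup is dualisable if and only if it satisfies \textup{(D1)}.
\end{cor}

\begin{proof}
All derived subgroups are trivial, so (D4) and (D5) hold and $\Delta(T,Z)$ embeds into $T\times T$. Commutativity implies (D2) and (D3).
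\end{proof}

\begin{cor}\label{cor:regular}
A finite monoid or regular semigroup is dualisable if and only if it is a union of groups and satisfies \textup{(D2)}, \textup{(D4)} and \textup{(D6)}. In particular, a finite Clifford semigroup is dualisable if and only if it satisfies \textup{(D4)} and \textup{(D6)}.
\end{cor}

\begin{proof}
For these semigroups, (D1) and its left--right dual are both equivalent to $x\approx x^{\omega+1}$. Given (D2) and (D4), condition (D3) holds as noted above, and (D5) holds by the last statement of Lemma~\ref{lem:local} below.
\end{proof}

\begin{eg}
Let $M=\{l,l',a,0\}$, where $\{l,l'\}$ is a left zero semigroup, $la=l'a=a$, and all other products are~$0$. It satisfies (D1)--(D3) and so is dualisable. We show that it generates a residually large variety.

Let $X$ be a set. Take a zero together with the triples $(i,F,s)$, where $i\in\{l,l'\}$, $F\subseteq X$ and $s\in\{l,a\}$. Put $(i,F,l)(j,G,s)=(i,F\cap G,s)$, and let all other products be zero. This is a Rees quotient of a subsemigroup of $M\times M^X\times M$. Identifying $(l,G,a)$ with $(l',G,a)$, for each $G\ne\varnothing$, gives a congruence. Extend it to a congruence maximal with respect to separating $(l,\varnothing,a)$ from $(l',\varnothing,a)$. Left multiplication by $(l,\{x\},l)$ and $(l',\{x\},l)$, for $x\in X$, shows that the elements $(l,G,a)$ remain distinct. Thus the quotient is subdirectly irreducible and has at least $2^{|X|}$ elements.
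\end{eg}

\begin{eg}
Let $M$ be the symmetric group $S_3$ with a new identity adjoined. It generates the same residually small variety as $S_3$ with a zero adjoined, and the latter is dualisable~\cite{DK,QS2}. However, $M$ is not dualisable.

Let $T$ be the product of $S_3$ with the semilattice $\{0,1\}$, let $f$ be its identity, and let $Z=A_3\times\{1\}$. In $\Delta(T,Z)$, let $p=(f,\{z\})$ with $z\in Z\setminus\{f\}$, and let $o$ be the least idempotent. Then $p$ has order three and $po=o$. A homomorphism $h\colon\Delta(T,Z)\to M$ separating $p$ from $p^3$ would send $p$ to a non-identity element of~$S_3$. This contradicts $h(p)h(o)=h(o)$, so (D6) fails.
\end{eg}

\begin{eg}
Let $G=S_3\times S_3$ and let $S$ be the diagonal copy of~$A_3$. Let $M=G\cup G/S\cup\{0\}$, where $G$ acts on the left cosets of $S$ and all remaining products are~$0$. Then $M$ satisfies (D1)--(D4). It fails (D5), as we see by taking $x=S$ and letting $Z_1$ and $Z_2$ be the two direct factors of~$G$.
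\end{eg}

\section{Groups with abelian Sylow subgroups}\label{sec:groups}

We use the Schur--Zassenhaus Theorem and two other standard facts~\cite{Gor}. If $P$ is a Sylow subgroup of $G$, then $P\cap N_1N_2=(P\cap N_1)(P\cap N_2)$ for all normal subgroups $N_1$ and~$N_2$. If $P$ is also abelian, then $P\cap G'=[P,N_G(P)]$, by Burnside's transfer argument.

\begin{lem}\label{lem:groups}
Let $H$ be a finite group with abelian Sylow subgroups, let $P$ be a Sylow $p$-subgroup, and let $K$ be a complement of $P$ in $N_H(P)$.
\begin{enumerate}[\normalfont(1)]
\item The group $P$ is a direct product of $K$-invariant subgroups $P_L$, indexed by the normal subgroups $L$ of $K$, such that, for $L_1\trianglelefteq K$, the group $[P_L,L_1]$ is trivial if $L_1\le L$ and equals $P_L$ otherwise. Every $K$-invariant subgroup of $P$ is the product of its intersections with the~$P_L$.
\item If $Z\trianglelefteq H$, then $P\cap Z'$ is the product of those $P_L$ with $K\cap Z\nleqslant L$.
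\item For all normal subgroups $N,Z_1,\dots,Z_m$ of $H$, we have $(Z_1Z_2)'=Z_1'Z_2'$ and $\bigcap_i NZ_i'=N\bigcap_iZ_i'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Averaging over $L$ gives an idempotent endomorphism $e_L$ of $P$ with image $C_P(L)$ and kernel $[P,L]$. It commutes with $K$ and preserves every $K$-invariant subgroup, and $e_Le_{L_1}=e_{LL_1}$. Decompose $P$ into the simultaneous eigenspaces of these idempotents. On a non-trivial eigenspace, the $L_1$ for which $e_{L_1}$ is the identity are exactly the normal subgroups of $K$ contained in some~$L$. Call this eigenspace~$P_L$.

(2) Put $L=K\cap Z$. As $N_Z(P)$ is normal in $PK$, it equals $(P\cap Z)L$. Thus $N_{PZ}(P)=PL$, and $P\cap Z'\le P\cap(PZ)'=[P,L]$. Conversely, $[P,L]=[[P,L],L]\le Z'$.

(3) The group $Z_1Z_2/Z_1'Z_2'$ is a product of two abelian normal subgroups. It is therefore nilpotent, and hence abelian. In the second equation, the right side is contained in the left. By (1) and (2), the two sides meet each $P_L$, and hence $P$, in the same subgroup. As this holds for every prime, they are equal.
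\end{proof}

The next lemma puts a failure of (D5) into a standard form.

\begin{lem}\label{lem:local}
Assume that $M$ satisfies \textup{(D1)}, \textup{(D2)} and \textup{(D4)}, and that \textup{(D5)} fails for $H$ and~$x$. Let $S$ be the stabiliser of $x$ in~$H$. Then $H$ has an abelian $p$-subgroup $V=V_1\times V_2\times V_3$, a $p'$-subgroup $K$ normalising each $V_i$, and subgroups $L_1,L_2\le K$, such that
\begin{enumerate}[\normalfont(a)]
\item $L_1$ centralises $V_2$, $L_2$ centralises $V_1$, $[V_1,L_1]=V_1$ and $[V_2V_3,L_2]=V_2V_3$;
\item there are $v_i\in V_i$ with $v_1v_2v_3\in S$ and $v_1\notin(S\cap V)V_3$;
\item $S\cap VK=(S\cap V)(S\cap K)$.
\end{enumerate}
Moreover, $x$ is not regular.
\end{lem}

\begin{proof}
Take a failure with $m$ minimal, and put $N_1=Z_1'$ and $N_2=\bigcap_{i\ge2}Z_i'$. There are $n_i\in N_i$ with $n_1x=n_2x\notin(N_1\cap N_2)x$. Then $n_1^{-1}n_2$ lies in $S\cap N_1N_2$ but not in the subgroup $S_0=(S\cap N_1)(S\cap N_2)$. The same is true of its $p$-part, for some prime~$p$. Choose a Sylow subgroup $P$ containing this $p$-part, and take $K$ as in Lemma~\ref{lem:groups}.

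Choose $s\in(P\cap S\cap N_1N_2)\setminus S_0$ such that the set $\Lambda$ of indices $L$ at which $s$ has a non-trivial component is minimal. By Lemma~\ref{lem:groups}(2), $P\cap N_i$ is the product of the $P_L$ over a down-set $\Lambda_i$, and so $\Lambda\subseteq\Lambda_1\cup\Lambda_2$. If $\Lambda$ had a greatest element, then $s$ would lie in $N_1$ or~$N_2$. Hence $\Lambda$ has distinct maximal elements $L_1$ and~$L_2$.

Put $V_1=P_{L_2}$ and $V_2=P_{L_1}$, and let $V_3$ be the product of the other $P_L$ with $L\in\Lambda$. Then (a) holds. Write $s=v_1v_2v_3$. If $v_1v\in S$ for some $v\in V_3$, then $v_1v$ and $s(v_1v)^{-1}$ both lie in $S_0$, by the minimality of~$\Lambda$. This is impossible, so (b) holds. A complement of $S\cap V$ in $S\cap VK$ is contained in a $V$-conjugate of~$K$. Replacing $K$, $L_1$ and $L_2$ by their conjugates gives (c) without changing their action on~$V$.

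If $x$ were regular, then $S$ would be the kernel of the homomorphism $g\mapsto gx^\omega$. Then $S\cap P$ would be $K$-invariant, and Lemma~\ref{lem:groups}(1) would give $v_1\in S$, contrary to~(b).
\end{proof}

\section{Reducing to a single orbit}\label{sec:orbit}

In this section $M$ satisfies (D1)--(D3). Our first lemma is the only place in the proof of the duality where (D3) is needed.

\begin{lem}\label{lem:left}
Let $A$ be a finite semigroup satisfying \textup{(D1)--(D3)}, let $a\in AA$ have support $f$, and let $Y$ be a non-empty proper subset of~$L_fa$. Then some endomorphism of $A$ takes one constant value on $Y$ and a different constant value on $L_fa\setminus Y$.
\end{lem}

\begin{proof}
We use induction on the level of~$f$. If $a$ is non-regular, put $e=a^\omega$ and $\Theta=H_fa$. If $a$ is regular, let $e\in fA$ be an idempotent of least level in $A$, and put $\Theta=\varnothing$. Let $\rho$ be the endomorphism obtained by applying Lemma~\ref{lem:cut} to the identity map.

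The endomorphism $c\mapsto c^\omega e$ sends $la$ to $le\in L_e$, for each $l\in L_f$. If it is injective on $L_fa$ and $f\not\preceq e$, then we apply the induction hypothesis to~$e$. So we may choose $l_1,l_2\in L_f$ with $l_1a\ne l_2a$, such that either $l_1e=l_2e$ or $f\preceq e$. In the latter case, $a$ is regular and every element of $A$ is kept.

If $f\preceq c$, put $u_c=c^\omega$. For each other kept element $c\in AA$, choose an idempotent $u_c$ with $u_cc=c$. In this second case $a\in Ac$, so $u_ca$ does not depend on the choice, by (D3). Put $l(c)=l_1$ if $u_c$ is defined and $u_ca\in Y$, and put $l(c)=l_2$ otherwise. Define $\varphi(c)=l(c)\rho(c)$. Then $\varphi$ takes the value $l_1a$ on $Y$ and $l_2a$ on $L_fa\setminus Y$.

We have $\varphi(c)\varphi(d)=l(c)\rho(cd)$. If $cd$ is not kept, then $\rho(cd)\in eA$ and $l_1e=l_2e$, so this equals $\varphi(cd)$. If $cd$ is kept, then $f\preceq c$, and it suffices to show that $u_{cd}a=c^\omega a$. When $f\preceq cd$, we have $u_{cd}a=c^\omega d^\omega fa=c^\omega a$. Otherwise we may take $u_{cd}=c^\omega$. Hence $\varphi$ is an endomorphism.
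\end{proof}

Fix a finite $A\in\ISP(M)$ and a map $\alpha\colon\mathrm D(A)\to M$ that is $k$-locally an evaluation, where $k\ge9$. We apply $\alpha$ coordinatewise to homomorphisms $h\colon A\to M^j$. Call $X\subseteq A$ \emph{$j$-dense} if $\alpha(h)\in h(X)$ for all $h\colon A\to M^j$. Thus $A$ is $k$-dense, and $\alpha$ is an evaluation if some singleton is $1$-dense. Call a partition of $X$ \emph{separable} if, for every union $Y$ of blocks, there is $h\in\mathrm D(A)$ with $h(Y)\cap h(X\setminus Y)=\varnothing$.

\begin{lem}\label{lem:block}
If $X$ is $j$-dense and $j\ge3$, then every separable partition of $X$ has a $(j-1)$-dense block.
\end{lem}

\begin{proof}
Fix a separating homomorphism $h_Y=h_{X\setminus Y}$ for each union $Y$ of blocks. Exactly one of $Y$ and $X\setminus Y$ contains $X\cap h_Y^{-1}(\alpha(h_Y))$; call that one \emph{chosen}. Every chosen set is $(j-1)$-dense, and any three chosen sets have a common point. Let $Y$ be a minimal chosen set. If $Y$ were the union of two smaller unions of blocks, $Y_1$ and $Y_2$, then $Y$, $X\setminus Y_1$ and $X\setminus Y_2$ would be chosen sets with no common point. So $Y$ is a block.
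\end{proof}

\begin{prop}\label{prop:nonreg}
Assume that $\alpha$ takes a non-regular value and is not an evaluation. Then there is a non-regular $a\in AA$, with support $f$, such that $L_fH_fa$ is $(k-6)$-dense.
\end{prop}

\begin{proof}
\emph{Step 1: $AA$ is $(k-2)$-dense.} Let $x=\alpha(h)$ be non-regular. The set $X=h^{-1}(x)$ is $(k-1)$-dense. The homomorphism $c\mapsto x^\omega r(h(c))$ takes the value $r(x)$ on~$X$. It remains a homomorphism if we change its value to $x$ on any subset of $X\setminus AA$, because $xy=r(x)y$ and $yx=y\,r(x)$ for all $y\preceq x$. So the partition of $X$ into $X\cap AA$ and singletons is separable. No singleton is $1$-dense, so the claim follows from Lemma~\ref{lem:block}.

For non-regular $b\in AA$, put $W_b=\{\,c\in A\mid b\in Ac\,\}$. Choose a homomorphism into $M$ that separates $b$ from $r(b)$, and apply Lemma~\ref{lem:cut} with $\Theta$ the orbit of~$b$. We obtain $h_b\in\mathrm D(A)$ such that $h_b(c)$ is non-regular exactly when $c\in W_b$. Call $b$ \emph{active} if $\alpha(h_b)$ is non-regular.

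\emph{Step 2: if $h\colon A\to M^j$, with $j\le k-5$, and $x=\alpha(h)$ is non-regular, then $h(b)\mathrel{\GL}x$ for some active $b$.} The set $X=AA\cap h^{-1}(x)$ is $3$-dense. Let $v$ be a support of $x$ in $M^j$. The set $\{\,u\in A\mid v\preceq h(u)\,\}$ is non-empty, as it contains every idempotent that fixes an element of~$X$. It is a subsemigroup, so it contains an idempotent $f$ of least level.

For $c\in X$, we have $vh(fc)=x$. Hence $h(fc)\mathrel{\GL}x$, and $fc$ is non-regular. If $fc\in uA$, then $x\in vh(u)M^j$, so $v\preceq h(u)$ and $f\preceq u$. Thus $f$ is a support of~$fc$.

Partition $X$ according to the orbit $H_ffc$. Let $h_1$ be a coordinate of $h$ with $\alpha(h_1)$ non-regular. Given a union $Y$ of blocks, apply Lemma~\ref{lem:cut} to $h_1$, with $\Theta=H_ffY$ and $e=h_1(f)\alpha(h_1)^\omega$. The resulting homomorphism takes non-regular values on $Y$ and regular values on $X\setminus Y$. So the partition is separable, and some block $Y$ is $1$-dense. Put $b=fc$, for some $c\in Y$. Then $Y\subseteq W_b$, whence $b$ is active.

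\emph{Step 3.} Active elements exist, by Step 2. Choose an active $a$ with $W_a$ minimal, and let $f$ be a support of~$a$. Let $h\colon A\to M^{k-6}$, and apply Step 2 to $(h,h_a)$ to obtain~$b$. As $h_a(b)$ is non-regular, we have $b\in W_a$ and so $W_b\subseteq W_a$. By minimality $W_b=W_a$, whence $b\mathrel{\GL}a$. Therefore $\alpha(h)=wh(a)$ for some~$w$.

Choose $c\in AA$ with $(h,h_a)(c)=\alpha(h,h_a)$, and an idempotent $u$ with $uc=c$. Since $c\in W_a$, we have $fc\in H_fa$ and $f\preceq u$, so $uf\in L_f$. Finally,
\[
\alpha(h)=h(u)h(c)=h(u)\,w\,h(f)h(a)=h(u)h(f)\,w\,h(a)=h(uf\cdot fc).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:reg}
If $A$ is regular, then $L_fH_f$ is $(k-3)$-dense for some idempotent~$f$.
\end{prop}

\begin{proof}
For each idempotent $f$, let $\chi_f\in\mathrm D(A)$ send $\{\,c\mid f\preceq c\,\}$ to the top of a two-element subsemilattice of $M$, and all other elements to the bottom. If $M$ has no such subsemilattice, then $A$ has a single level and we let $\chi_f$ be constant. Choose $f$ of maximal level subject to $\alpha(\chi_f)=\chi_f(f)$. (An idempotent of least level has this property.)

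Let $h\colon A\to M^{k-2}$ and put $h^+=(h,\chi_f)$. Let $f_1$ be an idempotent of least level in $\{\,c\mid\alpha(h^+)\preceq h^+(c)\,\}$, so that $f\preceq f_1$. Choose $c$ such that $\alpha$ agrees with evaluation at $c$ on $(h^+,\chi_{f_1})$. Then $f_1\preceq c$, whence $\alpha(\chi_{f_1})=\chi_{f_1}(f_1)$. By maximality $f_1\preceq f$, and so $h(c)\preceq h(f)$. Thus $\alpha(h)=h(c^\omega fc)$. This shows that the set $J$ of elements having the same level as $f$ is $(k-2)$-dense.

The endomorphism $c\mapsto fc^\omega$ maps $J$ onto the set of idempotents $e$ that are $\GR$-related to $f$, and its fibre over $e$ in $J$ is $L_eH_e$. The opposite of $A$ also satisfies (D1)--(D3). Applying Lemma~\ref{lem:left} to it, with $a=f$, we see that these fibres form a separable partition. Now apply Lemma~\ref{lem:block}.
\end{proof}

\section{The proof that the conditions yield a duality}\label{sec:duality}

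Assume that $M$ satisfies (D1)--(D4). Fix a tower $(T,f)$ in $\ISP(M)$ whose levels form a chain with at most three members, and put $B=H_f$. Fix $a\in T$, and assume either that $T$ is regular and $a=f$, or that $Ba$ is the set of non-regular elements of~$T$.

For $h\colon T\to M^j$, the non-empty fibres of the map $g\mapsto h(ga)$ on $B$ are the left cosets of the subgroup $S_h=\{\,g\in B\mid h(ga)=h(a)\,\}$. A \emph{$k$-consistent system} assigns to each $h\in\mathrm D(T)$ a left coset $C_h$ of $S_h$, in such a way that any $k$ of these cosets have a common point. For $h=(h_1,\dots,h_j)$, we put $C_h=\bigcap_iC_{h_i}$. Our aim is to find a point common to all the~$C_h$.

Let $\mathcal Z$ be the set of normal subgroups of $B$ that contain the kernel of $h{\restriction}_B$ for some $h\in\mathrm D(T)$. Each has index at most~$|M|$. We first work modulo $Z'$, for a single $Z\in\mathcal Z$.

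\begin{lem}\label{lem:linear}
For each $k$, there is a number $k^+\ge k+4$, computable from $k$ and $|M|$, with the following property. Assume that \textup{(D6)} holds for $n\le k^+$, let $(C_h)$ be a $k^+$-consistent system, and let $Z\in\mathcal Z$. Then there is a non-empty set $C=CZ'\subseteq B$ such that
\begin{enumerate}[\normalfont(1)]
\item $C\subseteq C_hZ'$, for every $h\colon T\to M^k$;
\item if $Z'\le N\trianglelefteq B$, and $g\in C_hN$ for every $h\colon T\to M^{k^+}$, then $g\in CN$.
\end{enumerate}
\end{lem}

\begin{proof}
Here \emph{bounded} means bounded by a number computable from $k$ and~$|M|$. We take $k^+$ to exceed all of the bounded exponents of $M$ that occur below.

\emph{Step 1: types.} Choose $h_Z\in\mathrm D(T)$ whose kernel on $B$ is contained in~$Z$. Choose $h_*\colon T\to M^3$ that keeps the levels of $T$ distinct and keeps $a$ non-regular if it is so. For $h\colon T\to M^k$, put $\hat h=(h_Z,h_*,h)$, and call
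\[
\tau=(T_\tau,f_\tau,x_\tau)=(\hat h(T),\hat h(f),\hat h(a))
\]
the \emph{type} of~$h$. There are boundedly many types. Each $(T_\tau,f_\tau)$ is a tower whose group $H_{f_\tau}$ is $\hat h(B)$. The normal subgroup $Z_\tau=\hat h(Z)$ depends only on $\tau$, since it consists of the elements of this group with first coordinate in $h_Z(Z)$.

For each type $\tau$, fix $h_\tau$ to be $\hat h$ for one $h$ of that type. Let $h_0$ be the tuple of all the~$h_\tau$. Both the hypothesis and the conclusion are invariant under left translation, so we may assume that $C_{h_0}=S_{h_0}$.

Let $W_\tau$ be the quotient of $Z_\tau/Z_\tau'$ by the image of the stabiliser of $x_\tau$ in $Z_\tau$, written additively. The class of $z$ in $W_\tau$ and the orbit $Z_\tau'zx_\tau$ determine each other. If $h$ has type $\tau$ and $g\in B$, then $\hat h(g)h_\tau(g)^{-1}$ has trivial first coordinate and so lies in~$Z_\tau$. Let $d_h(g)$ be its class in~$W_\tau$. Let $\mathcal D_\tau$ be the group of maps $B\to W_\tau$ generated by these $d_h$, and let $\mathcal D$ be the disjoint union of the~$\mathcal D_\tau$. Every $d\in\mathcal D$ satisfies
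\[
d(zg)=d(z)+d(g),\quad\text{for all $z\in Z$ and $g\in B$}.
\]
In particular, $d$ is constant on the cosets of~$Z'$.

\emph{Step 2: sums are homomorphic.} Let $h$ have type~$\tau$. As the levels form a chain, $\hat h(c)$ and $h_\tau(c)$ have the same level, for all~$c$. Put $\tilde h(c)=\hat h(c)h_\tau(c)^\omega$ if $c$ is regular, and $\tilde h(c)=\hat h(c)$ otherwise. Then $\tilde h$ agrees with $\hat h$ on~$Ba$.

We check that $\tilde h$ is a homomorphism. We always have $\tilde h(b)\tilde h(c)=\hat h(b)\tilde h(c)$. If $c$ is regular, then this equals $\hat h(bc)h_\tau(c)^\omega=\tilde h(bc)$. If $c$ is non-regular, then it equals $\hat h(bc)$, and $\hat h(c)^\omega=x_\tau^\omega=h_\tau(c)^\omega$. So even when $bc$ is regular, we have $\tilde h(bc)=\hat h(b)r(\hat h(c))x_\tau^\omega=\hat h(bc)$.

Moreover, $\tilde h$ and $h_\tau$ agree modulo the congruence $\zeta$ determined by~$Z_\tau$. Indeed, $\tilde h(c)=\hat h(cf)h_\tau(cf)^{-1}h_\tau(c)$ for regular $c$, and $\tilde h(ga)=\hat h(g)h_\tau(g)^{-1}h_\tau(ga)$ for $g\in B$.

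Write each $d\in\mathcal D_\tau$ as a sum $d_{h_1}+\dots+d_{h_n}$. Lemma~\ref{lem:sum}, applied to $h_\tau,\tilde h_1,\dots,\tilde h_n$, gives a homomorphism $\sigma_d\colon T\to\Delta(T_\tau,Z_\tau)$. By (D6), we may regard $\sigma_d$ as a homomorphism into a bounded power of $M$, however large $n$ is. For $g\in S_{h_0}$, we have $\sigma_d(ga)=(x_\tau,Z_\tau'zx_\tau)$, where $z$ represents $d(g)$. Hence there is a unique $\beta(d)\in W_\tau$ with
\[
C_{h_0}\cap C_{\sigma_d}=\{\,g\in S_{h_0}\mid d(g)=\beta(d)\,\}.
\]
A common point of $C_{h_0}$, $C_{\sigma_d}$, $C_{\sigma_e}$ and $C_{\sigma_{d+e}}$ shows that $\beta$ is additive on~$\mathcal D_\tau$.

Put $Y_0=S_{h_0}Z'$. For $E\subseteq\mathcal D$, put $h_E=(h_0,(\sigma_d)_{d\in E})$ and
\[
C(E)=C_{h_E}Z'=\{\,g\in Y_0\mid d(g)=\beta(d)\text{ for all }d\in E\,\}.
\]
Define $C=C(\mathcal D)$.

\emph{Step 3: if $U\le Z$ is a normal subgroup of $B$ of bounded index, then $C(E)\subseteq UC$ for some $E$ of bounded size.} Put $U_0=U\cap Y_0$, and let $U_0g_0$ be a coset in $Y_0$ that misses~$C$. Then the tuple $(\beta(d)-d(g_0))_{d\in\mathcal D}$ is not in the image of the homomorphism $z\mapsto(d(z))_{d\in\mathcal D}$ on~$U_0$. Some character $(\lambda_d)_{d\in\mathcal D}$, with values in $\mathbb Q/\mathbb Z$, therefore vanishes on this image but not on the tuple.

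For each type $\tau$ and each character $\lambda$ of $W_\tau$, let $d_{\tau,\lambda}$ be the sum of all $d\in\mathcal D_\tau$ with $\lambda_d=\lambda$. Since $\beta$ is additive,
\[
\sum_{\tau,\lambda}\lambda\bigl(\beta(d_{\tau,\lambda})-d_{\tau,\lambda}(zg_0)\bigr)\ne0,\quad\text{for all }z\in U_0.
\]
So the boundedly many equations $d_{\tau,\lambda}(g)=\beta(d_{\tau,\lambda})$ have no common solution in~$U_0g_0$. Let $E$ collect these maps $d_{\tau,\lambda}$ over all cosets that miss~$C$. There are at most $|B:U|$ such cosets, and every other coset lies in~$UC$.

\emph{Step 4.} The set $C(E)$ is non-empty when $E$ has bounded size. So Step 3, with $U=Z$, shows that $C$ is non-empty. It is then a left coset of a subgroup containing~$Z'$.

To prove (1), let $h\colon T\to M^k$, put $d=d_h$, and choose $g_1\in C_{h_0}\cap C_{\sigma_d}\cap C_h$. If $g\in C\cap S_{h_0}$, then $d(g)=d(g_1)$, so $\hat h(ga)\in\hat h(Z')\hat h(g_1a)$. Hence $g\in Z'C_h$. As $C=(C\cap S_{h_0})Z'$, this proves (1).

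To prove (2), write $CN=tY$, where $Y$ is a subgroup containing $Z'$, and let $g\notin CN$. We find $U$ as in Step 3 with $t^{-1}g\notin UY$. If $t^{-1}g\notin ZY$, take $U=Z$. Otherwise $t^{-1}g\in zY$ for some $z\in Z\setminus Y$. Choose a character of $Z$ that vanishes on $Z\cap Y$ but not at $z$, and let $U$ be the intersection of the $B$-conjugates of its kernel. Then $|B:U|\le|M|\,\omega^{|M|}$ and $z\notin UY$. With $E$ as in Step 3, we have $C_{h_E}N\subseteq UCN=tUY$, so $g\notin C_{h_E}N$.
\end{proof}

Put $k_1=1$ and $k_{i+1}=k_i^+$, and define $\kappa=k_{|M|+1}$. We now combine the partial solutions by a Chinese remainder argument.

\begin{prop}\label{prop:glue}
Assume that \textup{(D5)} and \textup{(D6)} hold for $n\le\kappa$. Then the cosets in every $\kappa$-consistent system have a common point.
\end{prop}

\begin{proof}
For $Z\in\mathcal Z$, put $k(Z)=k_i$, where $i=|M|+1-|B:Z|$. Let $C^Z$ be the set given by Lemma~\ref{lem:linear} for $k=k(Z)$. If $Z$ is the kernel on $B$ of some $h\in\mathrm D(T)$, then $C^Z\subseteq C_hZ'=C_h$. So it suffices to find a point common to all the~$C^Z$.

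List $\mathcal Z$ in order of non-decreasing index, beginning with~$B$. Let $Z\ne B$, let $\mathcal U$ be the set of its predecessors, and assume that $g\in C^Y$ for all $Y\in\mathcal U$. Put $N_0=\bigcap_{Y\in\mathcal U}Y'$. By Lemma~\ref{lem:groups}(3),
\[
N:=\bigcap_{Y\in\mathcal U}(ZY)'=\bigcap_{Y\in\mathcal U}Z'Y'=Z'N_0.
\]

Let $h\colon T\to M^{k(Z)^+}$, and put $x=h(ta)$, where $t\in C_h$. For each $Y\in\mathcal U$, the group $ZY$ properly contains~$Z$. So $ZY\in\mathcal U$ and $k(ZY)\ge k(Z)^+$. By Lemma~\ref{lem:linear}(1), we have $g\in C_h(ZY)'$, that is, $h(ga)\in h(ZY)'x$. Lemma~\ref{lem:groups}(3), applied with the kernel of $h$ on $B$, gives $\bigcap_{Y\in\mathcal U}h(ZY)'=h(N)$. Hence (D5) yields $h(ga)\in h(N)x$, that is, $g\in C_hN$.

By Lemma~\ref{lem:linear}(2), we now have $g\in C^ZN=C^ZN_0$. Choose $n\in N_0$ with $gn\in C^Z$. For all $Y\in\mathcal U$, we also have $gn\in C^YY'=C^Y$. This completes the induction.
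\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}: duality}]
Assume (D1) and (iii). Let $A\in\ISP(M)$ be finite, and let $\alpha\colon\mathrm D(A)\to M$ be $(\kappa+6)$-locally an evaluation. By Theorem~\ref{thm:compact}, it suffices to show that $\alpha$ is an evaluation.

If all values of $\alpha$ are regular, then $\alpha(h)=\alpha(h\circ r)$ for all $h$, and we may replace $A$ by its regular retract $r(A)$. So, by Propositions~\ref{prop:nonreg} and~\ref{prop:reg}, we may assume that $L_fBa$ is $\kappa$-dense, where $f$ is a support of $a$ and $B=H_f$, and that either $a$ is non-regular, or $A$ is regular and $a=f$. For $h\in\mathrm D(A)$, put
\[
C_h=\{\,g\in B\mid h(ga)=h(f)\alpha(h)\,\}.
\]
Since $fl=f$ for all $l\in L_f$, any $\kappa$ of these sets have a common point.

We next pass to a tower. Put $e=a^\omega$. If $a$ is non-regular, apply Lemma~\ref{lem:cut} to the identity map with $\Theta=Ba$. Otherwise, use the endomorphism $c\mapsto fc$. In either case the image $A_1$ has $f$ as a left identity. Let $o$ be an idempotent of least level in~$A_1$. By (D2), the map that fixes $c$ when $e\preceq c$, and sends $c$ to $oc$ otherwise, is an endomorphism of~$A_1$. The composite $\pi\colon A\to T$ fixes $B$ and~$a$. Its image $T$ is a tower of the kind fixed at the start of this section, with the levels of $f$, $e$ and~$o$.

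By Proposition~\ref{prop:glue}, the sets $C_{h\circ\pi}$, for $h\in\mathrm D(T)$, have a common point~$g$. For $h\in\mathrm D(A)$, the sets $C_h$ and $C_{h\circ\pi}$ are intersecting fibres of the same map, and so are equal. Thus $h(ga)=h(f)\alpha(h)$ for all $h\in\mathrm D(A)$.

Let $h\colon A\to M^\kappa$, and write $\alpha(h)=h(lg_1a)$ with $l\in L_f$ and $g_1\in B$. Then $\alpha(h)=h(l)h(f)\alpha(h)=h(lga)$. Hence $L_fga$ is $\kappa$-dense. By Lemma~\ref{lem:left}, its partition into singletons is separable. So $\alpha$ is an evaluation, by Lemma~\ref{lem:block}.
\end{proof}

\section{Proving that the laws (D1)--(D3) are necessary}\label{sec:laws}

In this section we assume only that $M$ is dualisable. Each identity in $(*)$ implies that every regular element lies in a subgroup. We begin with two familiar consequences. We say that $t$ \emph{divides} $c$ in $T$ if $c\in T^1tT^1$.

\begin{lem}\label{lem:ideal}
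Let $T$ be a subsemigroup of $M$ with minimal ideal~$I$.
\begin{enumerate}[\normalfont(1)]
\item If $T$ is generated by divisors of a regular element $c$, then $c\in I$.
\item There is a homomorphism $\gamma$ from $T$ to a group such that each element of $I$ is determined by its $\GR$-class, its $\GL$-class and its image under~$\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $\mathcal J$-class $J$ of $c$ is a union of groups, and hence is a subsemigroup. If $c=ptq$, then $c^\omega pt\in J$. So $c^\omega ptJ\subseteq J$, and therefore $tJ\subseteq J$. Thus $TJ\subseteq J$, whence $J=I$.

(2) Let $\gamma_0$ be the projection of $I$ onto the group given by Theorem~\ref{thm:known}(2). For $i,j\in I$, we have $\gamma_0(i)\gamma_0(tj)=\gamma_0(it)\gamma_0(j)$. So $\gamma(t)=\gamma_0(tj)\gamma_0(j)^{-1}$ is independent of $j$, and defines a homomorphism extending~$\gamma_0$.
\end{proof}

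\begin{lem}\label{lem:R}
If $e$ and $f$ are $\GR$-related idempotents of $M$, then $ey=fy$ for all $y\in M$. Dually, if they are $\GL$-related, then $ye=yf$.
\end{lem}

\begin{proof}
Put $p=ey$ and $q=fy$, and suppose that $p\ne q$. Both $p$ and $q$ are fixed by left multiplication by $e$ and~$f$. Let $T$ be generated by $e$, $f$ and~$y$.

\emph{Step 1: $q\in T^1p$.} We work in $T^{\N}\times T^2$. For distinct $i,k\in\N$, define the following elements.
\begin{itemize}
\item $t_k$ is $e$ at $k$ and $f$ elsewhere on $\N$, and ends in $(e,f)$.
\item $s_{ik}$ is $p$ at $i$, $y$ at $k$ and $q$ elsewhere on $\N$, and ends in $(p,p)$.
\item $a_i$ is $p$ at $i$ and $q$ elsewhere on $\N$, and ends in $(p,p)$.
\item $a_{ik}$ is $p$ at $i$ and $k$ and $q$ elsewhere on $\N$, and ends in $(p,p)$.
\end{itemize}
Let $A$ be generated by the $t_k$ and the~$s_{ik}$. We have $t_ks_{ik}=a_{ik}$, and $t_js_{ik}=a_i$ for $j\ne k$. Given $h\in\mathrm D(A)$, call $k$ \emph{good} if $h(t_k)=h(t_j)$ for some $j\ne k$. All but at most $|M|$ indices are good, and $h(a_i)=h(a_{ik})=h(a_k)$ for good $i$ and~$k$. By Lemma~\ref{lem:ghost}, $A$ contains the element $g$ that is constantly $q$ on $\N$ and ends in $(p,p)$.

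Write $g$ as a product of generators. The $t_k$ form a right zero semigroup, so some $s_{ik}$ occurs; consider the last one. If it is followed by further generators, then the last two coordinates give $p=pe=pf$. In either case, $q=g(i)\in T^1p$.

By symmetry, $p\in T^1q$. The left--right dual of Step 1 also shows that no idempotent of $M$ is an identity for two distinct $\GL$-related idempotents.

\emph{Step 2.} Write $q=cp$ and $p=dq$, with $c,d\in T$. A word for $c$ must involve~$y$. So $ec$ begins with $ey$ or $fy$ after its initial idempotents are multiplied out, and hence $p$ divides~$ec$. As $p=(dec)^\omega p$, it follows that $p$ is $\mathcal J$-related to an idempotent, and so is regular. Since $p=fey$, Lemma~\ref{lem:ideal} shows that $p$ and $q$ lie in the minimal ideal $I$ of~$T$.

They are $\GL$-related and $\gamma(p)=\gamma(y)=\gamma(q)$, so they lie in different $\GR$-classes, both contained in~$eI$. Any $\GL$-class contained in $Ie$ has an idempotent in each of these two $\GR$-classes, and $e$ is an identity for both. This contradicts the last observation of Step 1.
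\end{proof}

\begin{prop}\label{prop:laws}
Either $M$ or its opposite satisfies \textup{(D1)}. If $M$ satisfies \textup{(D1)}, then it satisfies \textup{(D2)} and \textup{(D3)}.
\end{prop}

\begin{proof}
Let $T$ be a subsemigroup of $M$ with minimal ideal~$I$. Any two elements of $I$ have $\GL$-related idempotents of $I$ as left identities. So, by Lemma~\ref{lem:R}, the set $tI$ is a single $\GR$-class, for each $t\in T$.

(D1) By $(*)$, we may assume that $M$ satisfies $xy\approx(xy)^{\omega+1}$. Let $T$ be generated by $x$ and $y$, and put $c=xy$. Then $c\in I$. The elements $c=x(yc^\omega)$ and $x^\omega c$ lie in $xI$, are $\GL$-related, and have the same image under~$\gamma$. So they are equal.

(D2) Let $T$ be generated by $w$, $x$ and $y^\omega$, and put $c=wxy^\omega$ and $d=wy^\omega x$. Then $r(c)$ and $r(d)$ lie in $wI$ and have the same image under~$\gamma$. Hence $c^\omega\mathrel{\GR}d^\omega$ and $r(d)=r(c)d^\omega$. By (D1) and Lemma~\ref{lem:R}, we have $dz=r(c)d^\omega z=r(c)c^\omega z=cz$.

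(D3) Suppose that $uz=z=vz$ but $uwz\ne vwz$. Then $l=uvu$ and $l'=vu$ are $\GL$-related idempotents that fix~$z$. The element $y=lwz=uwz$ satisfies $ly=y$ and $l'y=vwz\ne y$, so $y\notin l'M$. Let $A$ be the right ideal of $M^{\N}$ consisting of the elements with some coordinate in~$l'M$. The constant tuple $\bar y$ is not in~$A$.

For non-empty finite $F\subseteq\N$, let $l_F$ be $l'$ on $F$ and $l$ elsewhere. For $k\ge1$, let $t_k$ be $l'$ at $0$, $lw$ at $k$ and $l$ elsewhere, and let $s_k$ be $l'y$ at $0$, $z$ at $k$ and $y$ elsewhere. These elements lie in $A$, and $l_Ft_ks_k=l_F\bar y$. For $j\ne k$, the tuple $t_js_k$ is $z$ at $k$, so $l_{\{i,k\}}t_js_k=l_{\{i\}}t_js_k$.

Let $h\in\mathrm D(A)$. If $h(t_k)=h(t_j)$ for some $j\ne k$, then $h(l_{\{i,k\}}\bar y)=h(l_{\{i\}}\bar y)$ for all~$i$. As in Lemma~\ref{lem:R}, it follows that $h$ is constant on all but at most $|M|$ terms of the sequence $(l_{\{i\}}\bar y)_{i\ge1}$. The limit of this sequence is $\bar y$, contradicting Lemma~\ref{lem:ghost}.
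\end{proof}

\section{Proving that the conditions (D5) and (D6) are necessary}\label{sec:groupnec}

Assume that $M$ is dualisable and satisfies (D1), and hence (D2)--(D4). Two non-abelian subgroups that centralise each other must be distinct. This gives the following observation.
\begin{itemize}
\item[$(\dagger)$] If the subgroups $G_i$ of a semigroup $A$ centralise one another, then each homomorphism $A\to M$ is constant on $G_i'$ for all but at most $2^{|M|}$ indices~$i$.
\end{itemize}
For a group element $z$, we write $z^{(i)}$ for the tuple that is $z$ at $i$ and the identity elsewhere. As before, $\bar c$ denotes a constant tuple.

\begin{prop}\label{prop:D5}
The semigroup $M$ satisfies \textup{(D5)}.
\end{prop}

\begin{proof}
Suppose that it does not, and adopt the notation of Lemma~\ref{lem:local}. We use tuples indexed by the grid $\N\times\N$. Let $V^*$ consist of the finitely supported tuples over $V$ whose $V_1$-components have product $1$ along each row and whose $V_2$-components have product $1$ along each column. Let $K^*$ be generated by the tuples that take a constant value in $L_1$ on one row, or a constant value in $L_2$ on one column, and are trivial elsewhere. By (a), $K^*$ normalises $V^*$, so $B=V^*K^*$ is a group.

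Put $x_{ij}=v_1^{(i,j)}\bar x$ and $b=(v_2v_3)^{-1}$. By (b), we also have $x_{ij}=b^{(i,j)}\bar x$. The element $v_1^{(i,j')}(v_1^{-1})^{(i,j)}$ of $B$ sends $x_{ij}$ to~$x_{ij'}$. By (a), it lies in the derived subgroup of the group of elements of $B$ supported on row~$i$. Similarly, $b^{(i',j)}(b^{-1})^{(i,j)}$ sends $x_{ij}$ to $x_{i'j}$, and lies in the derived subgroup of the group of elements supported on column~$j$.

Let $A$ be generated by $B$ and $x_{00}$, and let $h\in\mathrm D(A)$. By $(\dagger)$, there is a set of at most $2^{|M|+1}$ indices such that $h(x_{ii})=h(x_{ij})=h(x_{jj})$ for all $i$ and $j$ outside it. So $\bar x\in A$, by Lemma~\ref{lem:ghost}.

A product of generators is regular if it ends in $B$ or involves $x_{00}$ twice. As $x$ is not regular, we therefore have $x_{00}=wk\bar x$, for some $w\in V^*$ and $k\in K^*$. By (c), we obtain $v_1^{-1}w(0,0)\in S$, and $w(i,j)\in S$ at all other positions. The product of all the entries of $w$ lies in~$V_3$. Hence $v_1\in(S\cap V)V_3$, contradicting (b).
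\end{proof}

\begin{prop}\label{prop:D6}
The semigroup $M$ satisfies \textup{(D6)}.
\end{prop}

\begin{proof}
Suppose that two distinct elements of $\Delta=\Delta(T,Z)$ are identified by every homomorphism into~$M$. Since $T\in\ISP(M)$, they have the same first coordinate, and so have the form $(c,Z_c'z_1c)$ and $(c,Z_c'z_2c)$. Multiplying on the left by $(v(c),Z_c'z_1^{-1})$, we may assume that they are $(c,Z_c'c)$ and $(c,Z_c'zc)$, where $z\in Z_c$ and $zc\notin Z_c'c$.

Let $A$ consist of all tuples $(z_ib)_{i\in\N}$ such that $b\in T$, each $z_i$ lies in $Z_b$, all but finitely many $z_i$ are trivial, and $\prod_iz_i\in Z_b'$. By Lemma~\ref{lem:formula}, $A$ is a subsemigroup of~$T^{\N}$. It contains
\[
a_i=z^{(0)}(z^{-1})^{(i)}\bar c,\quad\text{for all }i\ge1.
\]
The limit $z^{(0)}\bar c$ is not in $A$, since the product condition would give $zc\in Z_c'c$. We shall contradict Lemma~\ref{lem:ghost}.

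Let $h\in\mathrm D(A)$. Call $i$ \emph{good} if $h$ is constant on $\{\,w^{(i)}\mid w\in Z_b'\,\}$ for each $b\in T$. For distinct $i,j,l$, the tuples over $Z_b$ that are supported on $\{i,j,l\}$ and have product in $Z_b'$ form a subgroup of~$A$. Its derived subgroup contains
\[
\bigl[\,u^{(i)}(u^{-1})^{(j)},\ w^{(i)}(w^{-1})^{(l)}\,\bigr]=[u,w]^{(i)},\quad\text{for all }u,w\in Z_b.
\]
Applying $(\dagger)$ to disjoint triples, we see that all but at most $|T|\,2^{|M|}$ indices are good.

Let $i,j\ge1$ be distinct good indices. Let $A_{ij}$ be the subsemigroup of $A$ in which only $z_i$ and $z_j$ may be non-trivial. The map $(z_lb)_l\mapsto(b,Z_b'z_jb)$ is a homomorphism from $A_{ij}$ onto~$\Delta$. As $z_iz_j\in Z_b'$, the orbit $Z_b'z_jb$ determines the orbit $Z_b'z_ib$. So two elements with the same image differ by a left factor $u^{(i)}w^{(j)}$, with $u,w\in Z_b'$. Since $i$ and $j$ are good, the restriction of $h$ to $A_{ij}$ factors through~$\Delta$. By the choice of $z$,
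\[
h\bigl(z^{(j)}(z^{-1})^{(i)}\bar c\bigr)=h(\bar c).
\]
Multiplying on the left by $h\bigl(z^{(0)}(z^{-1})^{(j)}\bigr)$ gives $h(a_i)=h(a_j)$. So Lemma~\ref{lem:ghost} places $z^{(0)}\bar c$ in $A$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}: necessity}]
Part (1) is contained in Proposition~\ref{prop:laws}. Assume that $M$ is dualisable and satisfies (D1). Then (D2) and (D3) hold by Proposition~\ref{prop:laws}, (D4) holds by Theorem~\ref{thm:known}, and (D5) and (D6) hold by Propositions~\ref{prop:D5} and~\ref{prop:D6}. This proves (i)~$\Rightarrow$~(ii) and completes the proof of the theorem.
\end{proof}

\end{document}
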